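\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\e}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\title{Two moderately close Dirichlet holes in the plane:\\ a short proof of the analytic representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} We consider the harmonic function with prescribed boundary values in a planar domain having two holes of size $|\e_1\e_2|$ at distance of order $|\e_1|$. Dalla Riva and Musolino have represented it by means of $\log|\e_1|$, $\log|\e_1\e_2|$, and real analytic maps of $(\e_1,\e_2)$. We give a short proof of their theorem, with the same maps, the same Schauder norms, and the same range of parameters. No layer potential is used. All the maps are obtained from the inverse of one linear operator, which is analytic by Cauchy's inequalities and injective by the maximum principle. We also recover the first two asymptotic terms of the solution, in a form which requires no relation between $\e_1$ and $\e_2$.

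\section{Introduction}

Two small holes are called `moderately close' when their distance tends to zero, but more slowly than their size. Multiscale expansions for the Laplace operator in such a geometry have been constructed by Bonnaillie-No\"el, Dambrine, Tordeux, and Vial \cite{BDTV} under Neumann conditions, and by Bonnaillie-No\"el and Dambrine \cite{BD} and Bonnaillie-No\"el, Dambrine, and Lacave \cite{BDL} under Dirichlet conditions. For clouds of many holes we refer to Maz'ya and Movchan \cite{MM}. The functional analytic approach of Lanza de Cristoforis \cite{La} (see also the monograph \cite{DLM}) aims instead at exact formulas, made of real analytic maps and elementary functions of the parameters. For the planar Dirichlet problem with two moderately close holes, such a formula is the main theorem of Dalla Riva and Musolino \cite[Thm.~6.6]{DM}. The purpose of this paper is to prove that theorem by simpler means.

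We first describe the setting of \cite{DM}. We identify $\RR^2$ with $\CC$ and fix $\alpha\in]0,1[$. Let $\Omega^o$, $\Omega_1$, $\Omega_2$ be bounded domains of class $C^{1,\alpha}$ which contain $0$ and have connected boundary, and let $p^1,p^2$ be distinct points of $\CC$. Throughout, the indices $h,i,j$ range over $\{1,2\}$ unless otherwise stated, and $k$ is the index different from $h$. For $\e=(\e_1,\e_2)\in\RR^2$ we set
\[
\Omega_h(\e)\equiv\e_1p^h+\e_1\e_2\Omega_h\,,\qquad
\Omega(\e)\equiv\Omega^o\setminus\bigl(\cl\Omega_1(\e)\cup\cl\Omega_2(\e)\bigr)\,.
\]
The parameter varies in a rectangle $\cE\equiv{]-\delta_1,\delta_1[}\times{]-\delta_2,\delta_2[}$, about which we only assume that
\begin{equation}\label{adm}
\cl\Omega_1(1,\e_2)\cap\cl\Omega_2(1,\e_2)=\emptyset\,,\qquad \cl\Omega_1(\e)\cup\cl\Omega_2(\e)\subseteq\Omega^o\qquad\forall\e\in\cE\,.
\end{equation}
Let $\cE^*\equiv\{\e\in\cE:\e_1\e_2\neq0\}$. Given $f^o\in C^{1,\alpha}(\partial\Omega^o)$, $f_h\in C^{1,\alpha}(\partial\Omega_h)$, and $\e\in\cE^*$, we write $u_\e$ for the solution in $C^{1,\alpha}(\cl\Omega(\e))$ of
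\begin{equation}\label{dir}
\left\{
\begin{array}{ll}
\Delta u=0&\text{in }\Omega(\e)\,,\\
u=f^o&\text{on }\partial\Omega^o\,,\\
u(\e_1p^h+\e_1\e_2\xi)=f_h(\xi)&\forall\xi\in\partial\Omega_h\,,\ h\in\{1,2\}\,,
\end{array}
\right.
\end{equation}
and $u^o$ for the harmonic function in $\Omega^o$ with boundary values $f^o$. Finally, let
\[
S(x)\equiv\frac1{2\pi}\log|x|\,,\qquad
L(\e)\equiv\frac1{2\pi}\begin{pmatrix}\log|\e_1\e_2|&\log|\e_1|\\ \log|\e_1|&\log|\e_1\e_2|\end{pmatrix}.
\]
The theorem in question, which is Theorem \ref{main} below, says that away from the origin
\[
u_\e=u^o+\e_1\e_2\,U^M[\e]+F[\e]^t\bigl(L(\e)+R[\e]\bigr)^{-1}V^M[\e]\,,
\]
where $U^M$, $V^M$, $F$, and $R$ are real analytic also across the axes $\e_1\e_2=0$. It gives a similar formula for the rescaled solution near each hole.

The proof in \cite{DM} rests on two systems of boundary integral equations. The first describes the kernel of an adjoint double layer operator. The second has data which depend on the solution of the first, and a range of codimension two which moves with $\e$, so that a special implicit function theorem is needed.

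Here the unknowns are three harmonic functions on fixed domains: $\Omega^o$ and the inverted exteriors of $\Omega_1$ and $\Omega_2$. They interact only through composition with rational maps, and Cauchy's inequalities show that this interaction is compact and analytic in $\e$. We prescribe the boundary values on each hole only up to an additive constant. The maximum principle then shows that the resulting operator $T[\e]$ is invertible on the whole of $\cE$. Applying $T[\e]^{-1}$ to the Dirichlet data we obtain $U^M$ and $F$, and applying it to two logarithms we obtain $V^M$ and $R$. Singular integrals, jump relations, adjoint equations, and implicit function theorems do not occur.

Several of these ideas have a long history. Leaving a free constant on each hole is the classical `modified Dirichlet problem' (see Muskhelishvili \cite{Mu}). Using one unknown function for each boundary curve is the generalised Schwarz method of Golusin and Mikhlin (see \cite{Mi}). Its treatment by compact composition operators and the Fredholm alternative is familiar from the method of functional equations (see Mityushev \cite{Mit} and Mityushev and Rogosin \cite{MR}). Interior and exterior profiles corrected by logarithms also underlie the expansions of \cite{BD,BDL}. Closest in spirit among recent works is that of Costabel, Dalla Riva, Dauge, and Musolino \cite{CDDM}, who obtain convergent expansions without layer potentials by coupling the limit problems in an operator matrix. They use cutoff functions and eigenfunction expansions on a cone, and their hypotheses exclude holes shrinking to an interior point. Our contribution is to put the Schwarz system in a form which remains analytic and invertible when either parameter vanishes.

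As an application, we show in Proposition \ref{asym} that
\[
u_\e=u^o+\frac{4\pi\,(m_{\gamma_0}-u^o(0))}{\log|\e_1^2\e_2|}\,G(\cdot,0)+o\Bigl(\frac1{\log|\e_1^2\e_2|}\Bigr)\qquad\text{as }\e\to(0,\gamma_0)\,,
\]
where $G$ is the Green function of $\Omega^o$ and the constant $m_{\gamma_0}$ is given by exterior Dirichlet problems. This contains both expansions of \cite[Prop.~7.4]{DM}, which are stated along curves $\e=(t,\gamma(t))$.

The plan is the following. Section \ref{prel} contains two lemmas on harmonic functions, and in Section \ref{secT} we use them to invert $T[\e]$. Theorem \ref{main} is proved in Section \ref{rep}. In Section \ref{as} we evaluate the analytic maps on the axes and deduce the asymptotic formula.

\section{Two lemmas on harmonic functions}\label{prel}

Harmonic functions are real valued. If $D$ is a bounded domain of class $C^{1,\alpha}$, then $\cH(D)$ denotes the Banach space of the functions of $C^{1,\alpha}(\cl D)$ which are harmonic in $D$. Apart from elementary properties of harmonic and holomorphic functions, we use two textbook results.
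\begin{itemize}
\item {\it Kellogg's theorem.} The trace is an isomorphism from $\cH(D)$ onto $C^{1,\alpha}(\partial D)$ (see Gilbarg and Trudinger \cite[Thm.~8.34]{GT}). We apply it only to three domains which do not depend on $\e$.
\item {\it The Fredholm alternative.} If the sum of an isomorphism of Banach spaces and of a compact operator is injective, then it is an isomorphism (see Brezis \cite[Thm.~6.6]{Br}).
\end{itemize}
The first lemma provides both compactness and analyticity. From now on, $K$ denotes either the closure of a bounded open subset of $\CC$ or a Jordan curve of class $C^{1,\alpha}$.

\begin{lem}\label{comp}
Let $\mathcal X$ be a Banach space of harmonic functions on an open set $D\subseteq\CC$, in which norm convergence implies locally uniform convergence. Let $\mathcal U\subseteq\RR^2$ be open. Let $\Phi(\e,z)$ be a rational function of $\e_1,\e_2,z$ whose denominator has no zero on $\mathcal U\times K$ and such that $\Phi(\mathcal U\times K)\subseteq D$. Then the operator
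\[
w\mapsto w(\Phi(\e,\cdot))
\]
is compact from $\mathcal X$ to $C^{1,\alpha}(K)$ and depends real analytically on $\e\in\mathcal U$ in the operator norm.
\end{lem}

\begin{proof}
Fix $\e^0\in\mathcal U$. Since $K$ is compact, there are a polydisc $P\subseteq\CC^2$ of centre $\e^0$ and radius $r>0$, an open set $N\supseteq K$, and a compact set $Q\subseteq D$ such that $\Phi$ is holomorphic on $P\times N$ and the segment from $\Phi(\e^0,z)$ to $\Phi(\e,z)$ lies in $Q$ for all $(\e,z)\in P\times N$. If $w\in\mathcal X$, then $w'\equiv\partial_1w-\mathrm{i}\,\partial_2w$ is holomorphic in $D$, and $|w|+|w'|\le C\|w\|$ on $Q$ by the interior gradient estimate. Integrating along the segment, we get
\[
w(\Phi(\e,z))=w(\Phi(\e^0,z))+\mathrm{Re}\int_{\Phi(\e^0,z)}^{\Phi(\e,z)}w'(\zeta)\,d\zeta\,.
\]
The integral is holomorphic on $P\times N$ and bounded by a multiple of $\|w\|$. We expand it in powers of $\e-\e^0$ and use Cauchy's inequalities. For real $\e\in P$ this gives
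\[
w(\Phi(\e,\cdot))=\sum_{\beta\in\mathbb N^2}(\e-\e^0)^\beta A_\beta w\,,\qquad\sup_N|A_\beta w|\le C'r^{-|\beta|}\|w\|\,,
\]
where $A_\beta w$ is harmonic in $N$ and linear in $w$. So the operator is analytic near $\e^0$ as an operator into the space of bounded harmonic functions on $N$. The restriction from that space to $C^{1,\alpha}(K)$ is compact, by the interior estimates for derivatives and the Arzel\`a--Ascoli theorem.
\end{proof}

The second lemma provides injectivity. We state it on the Riemann sphere $\hat\CC$, where the outer boundary plays the same role as the boundary of a hole.

\begin{lem}\label{rigid}
Let $A_1,\dots,A_n$ be pairwise disjoint closed Jordan domains in $\hat\CC$. For $1\le j\le n$, let $v_j$ be harmonic in $\hat\CC\setminus A_j$ and continuous up to $\partial A_j$. If $v_1+\dots+v_n$ equals a constant $c_j$ on each $\partial A_j$, then every $v_j$ is constant.
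\end{lem}

\begin{proof}
We may assume that $c_1$ is the largest of the constants. The function $g\equiv c_1-v_2-\dots-v_n$ is harmonic in a neighbourhood of $A_1$ and equals $v_1$ on $\partial A_1$. Thus, setting $v_1\equiv g$ on $A_1$, we extend $v_1$ continuously to $\hat\CC$. By the maximum principle, $v_1+\dots+v_n\le c_1$ outside $A_1\cup\dots\cup A_n$. Hence $v_1\le g$ near $A_1$, with equality on $A_1$. It follows that the value of $v_1$ at any point of $A_1$ is at least its mean over small circles about that point (in the coordinate $1/z$ at $\infty$). Elsewhere $v_1$ is harmonic. So $v_1$ is superharmonic on $\hat\CC$ and, since it attains its minimum, it is constant. We discard $v_1$ and $A_1$ and conclude by induction.
\end{proof}

\section{The auxiliary operator $T$}\label{secT}

Since $0\in\Omega_h$, the set $D_h\equiv\{1/\xi:\xi\in\hat\CC\setminus\cl\Omega_h\}$ is a bounded domain of class $C^{1,\alpha}$, and it contains $0$. Our unknown is a triple
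\[
w=(w_0,w_1,w_2)\in\cH\equiv\cH(\Omega^o)\times\cH(D_1)\times\cH(D_2)\,.
\]
We write $\dot w_h\equiv w_h-w_h(0)$. The solution will be assembled from the functions
\begin{equation}\label{W}
W[\e]w(x)\equiv w_0(x)+\sum_{i=1}^2\dot w_i\Bigl(\frac{\e_1\e_2}{x-\e_1p^i}\Bigr)\,,\qquad s_j[\e](x)\equiv S(x-\e_1p^j)\,.
\end{equation}
For $\e\in\cE^*$ they belong to $\cH(\Omega(\e))$, and at the point $x=\e_1p^h+\e_1\e_2\xi$ we have
\begin{equation}\label{scale}
W[\e]w(x)=W_h[\e]w(\xi)\,,\qquad s_j[\e](x)=s_{j,h}[\e](\xi)+L_{j,h}(\e)\,,
\end{equation}
where
\begin{equation}\label{Wh}
\begin{gathered}
W_h[\e]w(\xi)\equiv\dot w_h(1/\xi)+w_0(\e_1p^h+\e_1\e_2\xi)+\dot w_k\Bigl(\frac{\e_2}{p^h-p^k+\e_2\xi}\Bigr)\,,\\
s_{h,h}[\e](\xi)\equiv S(\xi)\,,\qquad s_{k,h}[\e](\xi)\equiv S(p^h-p^k+\e_2\xi)\,.
\end{gathered}
\end{equation}
Formulas \eqref{W} and \eqref{Wh} keep their meaning when $\e_1\e_2=0$. To be precise, for $K\subseteq\cl\Omega^o$ and for $K\subseteq\CC\setminus\Omega_h$, respectively, we introduce the open sets
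\[
\begin{split}
\cE(K)&\equiv\{\e\in\cE:\ K\cap\cl\Omega_i(\e)=\emptyset\text{ for }i=1,2\}\,,\\
\cE_h(K)&\equiv\{\e\in\cE:\ \e_1p^h+\e_1\e_2K\subseteq\Omega^o\,,\ (p^h+\e_2K)\cap\cl\Omega_k(1,\e_2)=\emptyset\}\,.
\end{split}
\]

\begin{lem}\label{anW}
The following statements hold.
\begin{enumerate}
\item[(i)] If $K\subseteq\cl\Omega^o$, then the operator $W[\e]:\cH\to C^{1,\alpha}(K)$ and the function $s_j[\e]\in C^{1,\alpha}(K)$ are real analytic in $\e\in\cE(K)$, and $W[\e]$ differs from $w\mapsto w_0$ by a compact operator.
\item[(ii)] If $K\subseteq\CC\setminus\Omega_h$, then $W_h[\e]:\cH\to C^{1,\alpha}(K)$ and $s_{j,h}[\e]\in C^{1,\alpha}(K)$ are real analytic in $\e\in\cE_h(K)$, and $W_h[\e]$ differs from $w\mapsto\dot w_h(1/\cdot)$ by a compact operator.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\notin\cl\Omega_i(\e)$. Then $x\ne\e_1p^i$. Moreover, $\e_1\e_2/(x-\e_1p^i)$ lies in $D_i$, because it is either $0$ or the reciprocal of a point outside $\cl\Omega_i$. The same remark, with $\e_1$ replaced by $1$ and $x=p^h+\e_2\xi$, applies to the argument of $\dot w_k$ in \eqref{Wh}. The operators $w\mapsto w_0$ and $w\mapsto\dot w_h(1/\cdot)$ are bounded and, like $s_{h,h}$, do not depend on $\e$. Lemma \ref{comp} covers all the other terms. For the logarithms we apply it with $D=\CC\setminus\{0\}$ and $\mathcal X=\RR S$.
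\end{proof}

By \eqref{adm} we have $\cE(\partial\Omega^o)=\cE_h(\partial\Omega_h)=\cE$. Hence for all $\e\in\cE$ we can define an operator $T[\e]$ from $\cH$ to $C^{1,\alpha}(\partial\Omega^o)\times C^{1,\alpha}(\partial\Omega_1)\times C^{1,\alpha}(\partial\Omega_2)$ by
\[
T[\e]w\equiv\bigl(W[\e]w\,,\ W_1[\e]w+w_1(0)\,,\ W_2[\e]w+w_2(0)\bigr)\,.
\]
The numbers $w_h(0)$, on which $W[\e]w$ and $W_h[\e]w$ do not depend, serve as the free constants on the holes.

\begin{prop}\label{Tinv}
The operator $T[\e]$ is an isomorphism for every $\e\in\cE$, and $T[\e]^{-1}$ is real analytic in $\e\in\cE$.
\end{prop}

\begin{proof}
By Lemma \ref{anW}, $T[\e]$ is analytic in $\e$ and is a compact perturbation of the map which takes $w$ to the traces of $w_0$, $w_1(1/\cdot)$, $w_2(1/\cdot)$. This map is an isomorphism by Kellogg's theorem, and the inversion of operators is analytic by the Neumann series. So it suffices to prove that $T[\e]$ is injective.

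Let $T[\e]w=0$. We claim that the sum over $i$ in \eqref{W} and the term with $\dot w_k$ in \eqref{Wh} vanish. If $\e_2=0$, this holds because $\dot w_i(0)=0$. If $\e_1\e_2\neq0$, then $W[\e]w$ is constant on each component of $\partial\Omega(\e)$ by \eqref{scale}, and we apply Lemma \ref{rigid} to its three terms and to the sets $\hat\CC\setminus\Omega^o$, $\cl\Omega_1(\e)$, $\cl\Omega_2(\e)$. If $\e_1=0\neq\e_2$, then
\begin{equation}\label{tW}
W_h[\e]w(\xi)=w_0(0)+\tilde Ww(p^h+\e_2\xi)\,,\qquad\text{where}\quad\tilde Ww(y)\equiv\sum_{i=1}^2\dot w_i\Bigl(\frac{\e_2}{y-p^i}\Bigr)\,.
\end{equation}
Thus $\tilde Ww$ is constant on each $\partial\Omega_h(1,\e_2)$, and we apply Lemma \ref{rigid} to its two terms and to the sets $\cl\Omega_h(1,\e_2)$. In both cases $\dot w_1$ and $\dot w_2$ are constant, hence zero. This proves the claim.

The first component of $T[\e]w=0$ now reads $w_0=0$ on $\partial\Omega^o$, so $w_0=0$. The other two then read $w_h=0$ on $\partial D_h$, so $w_h=0$.
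\end{proof}

\section{Representation of $u_\e$ by real analytic maps}\label{rep}

By Lemma \ref{anW} and Proposition \ref{Tinv}, the triples
\[
\phi=(\phi_0,\phi_1,\phi_2)\equiv T^{-1}(f^o,f_1,f_2)\,,\qquad
\psi_j=(\psi_{j,0},\psi_{j,1},\psi_{j,2})\equiv T^{-1}(s_j,s_{j,1},s_{j,2})
\]
are real analytic maps from $\cE$ to $\cH$. Here and below we often omit the argument $\e$. We set
\begin{equation}\label{defs}
\begin{aligned}
U&\equiv W\phi\,,&\qquad U^m_h&\equiv W_h\phi\,,&\qquad F_h&\equiv\phi_h(0)\,,\\
V_j&\equiv s_j-W\psi_j\,,&V^m_{h,j}&\equiv s_{j,h}-W_h\psi_j\,,&R_{j,h}&\equiv\psi_{j,h}(0)\,,
\end{aligned}
\end{equation}
and we regard $F\equiv(F_1,F_2)$, $V\equiv(V_1,V_2)$, and $V_h^m\equiv(V^m_{h,1},V^m_{h,2})$ as column vectors. By the definition of $T$, for all $\e\in\cE$ we have
\begin{equation}\label{bv}
U=f^o\,,\quad V_j=0\quad\text{on }\partial\Omega^o\,,\qquad\qquad U^m_h=f_h-F_h\,,\quad V^m_{h,j}=R_{j,h}\quad\text{on }\partial\Omega_h\,.
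\end{equation}
By the flux of a function out of a hole we mean the integral over the boundary of the hole of its derivative along the normal pointing out of the hole.

\begin{prop}\label{Lam}
Let $\e\in\cE^*$ and $\Lambda(\e)\equiv L(\e)+R[\e]$. Then $V_j=\Lambda_{j,h}$ on $\partial\Omega_h(\e)$, and the fluxes of $U$ and $V_j$ out of $\Omega_h(\e)$ are $0$ and $\delta_{j,h}$, respectively. Moreover, $\Lambda(\e)$ is invertible.
\end{prop}

\begin{proof}
The boundary values follow from \eqref{scale} and \eqref{bv}. Each term of $Ww$ is harmonic on one of the two sides of $\partial\Omega_h(\e)$ in $\hat\CC$, and so has no flux by the divergence theorem. The flux of $s_j$ is $\delta_{j,h}$. Finally, let $a\in\RR^2$ and $a^t\Lambda=0$. Then the harmonic function $a^tV$ vanishes on $\partial\Omega(\e)$, hence in $\Omega(\e)$, and so its fluxes $a_1$ and $a_2$ are zero.
\end{proof}

We can now prove the theorem of Dalla Riva and Musolino.

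\begin{thm}\label{main}
The vector $F$ and the matrix $R$ are real analytic on $\cE$, and the following statements hold.
\begin{enumerate}
\item[(i)] Let $\Omega_M\subseteq\Omega^o$ be open, with $0\notin\cl\Omega_M$. There are real analytic maps $U^M$ and $V^M$ from $\cE(\cl\Omega_M)$ to $C^{1,\alpha}(\cl\Omega_M)$ and to $C^{1,\alpha}(\cl\Omega_M)^2$, respectively, such that
\[
u_\e=u^o+\e_1\e_2\,U^M[\e]+F[\e]^t\Lambda(\e)^{-1}V^M[\e]\qquad\text{on }\cl\Omega_M
\]
for all $\e\in\cE(\cl\Omega_M)\cap\cE^*$.
\item[(ii)] Let $\Omega_m\subseteq\CC\setminus\cl\Omega_h$ be open and bounded. The maps $U^m_h$ and $V^m_h$ are real analytic from $\cE_h(\cl\Omega_m)$ to $C^{1,\alpha}(\cl\Omega_m)$ and to $C^{1,\alpha}(\cl\Omega_m)^2$, respectively, and
\[
u_\e(\e_1p^h+\e_1\e_2\,\cdot\,)=U^m_h[\e]+F[\e]^t\Lambda(\e)^{-1}\bigl(V^m_h[\e]+\mathcal S_h(\e)\bigr)\qquad\text{on }\cl\Omega_m
\]
for all $\e\in\cE_h(\cl\Omega_m)\cap\cE^*$, where $\mathcal S_h(\e)$ is the $h$-th column of $L(\e)$.
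\end{enumerate}
\end{thm}

\begin{proof}
The maps in \eqref{defs} are analytic on the stated sets, by Lemma \ref{anW} and by the analyticity of $\phi$ and $\psi_j$. Let $\e\in\cE^*$. By \eqref{scale} and \eqref{bv}, the harmonic function $u_\e-U$ equals $0$ on $\partial\Omega^o$ and $F_h$ on $\partial\Omega_h(\e)$. By Proposition \ref{Lam}, so does $F^t\Lambda^{-1}V$. Therefore
\begin{equation}\label{global}
u_\e=U+F^t\Lambda^{-1}V\qquad\text{on }\cl\Omega(\e)\,.
\end{equation}
Together with \eqref{scale}, this gives (ii).

For (i) we take $V^M\equiv V_{|\cl\Omega_M}$. If $\e_1\e_2=0$, then $U=\phi_0$ by \eqref{W}, and $\phi_0=u^o$ by \eqref{bv}. So the analytic map $\e\mapsto(U[\e]-u^o)_{|\cl\Omega_M}$ vanishes on both axes. Its power series at a point of an axis is then divisible by each $\e_i$ which vanishes at that point. Hence its quotient by $\e_1\e_2$ extends to an analytic map $U^M$ on $\cE(\cl\Omega_M)$, and (i) follows from \eqref{global}.
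\end{proof}

Let us check that this is the full statement of \cite[Thm.~6.6]{DM}. There the parameters range over rectangles ${]-\delta_M,\delta_M[}\times{]-\delta_2,\delta_2[}$ and ${]-\delta_m,\delta_m[}^2$ of admissible pairs, and the hypotheses on $\delta_M$ and $\delta_m$ say that these lie in $\cE(\cl\Omega_M)$ and in $\cE_h(\cl\Omega_m)$. (The disjointness condition on $\delta_m$ has to be read for $\e_1\neq0$, since both sets in it reduce to $\{0\}$ for $\e_1=0$.)

The maps are also the same. Indeed, a function of $\cH(\Omega(\e))$ which vanishes on $\partial\Omega^o$, is constant on the boundary of each hole, and has no fluxes, has zero Dirichlet integral by Green's formula, and so is zero. Thus $U$ and $V_j$ are determined by their fluxes and by their boundary values up to a constant on each hole. The double and single layer potentials called $U$ and $V_j$ in \cite{DM} share these data with ours, and the constants determine $F$ and $\Lambda$ in the same way. So the two families of maps agree for $\e_1\e_2\neq0$, and on the axes by continuity.

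\section{Limiting values and asymptotic behaviour of $u_\e$}\label{as}

Theorem \ref{main} is accompanied in \cite[Props.~6.1--6.4]{DM} by the values of the maps on the axes. We now read these values from \eqref{bv}. For $y\in\Omega^o$, let $H(\cdot,y)\in\cH(\Omega^o)$ have boundary values $S(\cdot-y)$, so that $G(x,y)\equiv S(x-y)-H(x,y)$ is the Green function of $\Omega^o$. Since $Ww=w_0$ on the axes, we have
\begin{equation}\label{axes}
\phi_0=u^o\,,\qquad\psi_{j,0}=H(\cdot,\e_1p^j)\,,\qquad V_j=G(\cdot,\e_1p^j)\qquad\text{if }\e_1\e_2=0\,.
\end{equation}
We begin with the axis $\e_2=0$. Let $u_h$ and $H_h$ be the bounded harmonic functions in $\CC\setminus\cl\Omega_h$ with boundary values $f_h$ and $S$, respectively.

\begin{prop}\label{e20}
If $\e=(\e_1,0)\in\cE$, then
\[
\begin{aligned}
F_h&=u_h(\infty)-u^o(\e_1p^h)\,,&\quad U^m_h&=u_h-F_h\,,\\
R_{j,h}&=\delta_{j,h}H_h(\infty)+\delta_{j,k}S(p^1-p^2)-H(\e_1p^h,\e_1p^j)\,,&V^m_{h,j}&=R_{j,h}+\delta_{j,h}(S-H_h)\,.
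\end{aligned}
\]
\end{prop}

\begin{proof}
The function $W_hw+w_h(0)=w_h(1/\cdot)+w_0(\e_1p^h)$ is bounded and harmonic outside $\cl\Omega_h$, and its value at $\infty$ is $w_h(0)+w_0(\e_1p^h)$. For $w=\phi,\psi_h,\psi_k$, its boundary values show that it equals $u_h$, $H_h$, $S(p^1-p^2)$, respectively. It remains to use \eqref{defs} and \eqref{axes}.
\end{proof}

Next let $\e_1=0\neq\e_2$, and let $\mathcal O\equiv\CC\setminus(\cl\Omega_1(1,\e_2)\cup\cl\Omega_2(1,\e_2))$. We denote by $\tilde u$ the bounded harmonic function in $\mathcal O$ with $\tilde u(p^h+\e_2\xi)=f_h(\xi)$ for $\xi\in\partial\Omega_h$, and by $q$ its flux out of $\Omega_1(1,\e_2)$. With $\tilde W$ as in \eqref{tW}, we set
\[
\tilde V_j\equiv S(\cdot-p^j)-\tilde W\psi_j\,.
\]
This function is harmonic in $\mathcal O$, its flux out of $\Omega_h(1,\e_2)$ is $\delta_{j,h}$, and $\tilde V_j-S$ vanishes at $\infty$. By \eqref{tW} and \eqref{axes},
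\begin{equation}\label{tV}
V^m_{h,j}(\xi)=\tilde V_j(p^h+\e_2\xi)-H(0,0)-\delta_{j,h}S(\e_2)\,.
\end{equation}
So \eqref{bv} shows that $\tilde V_j$ is constant on each $\partial\Omega_h(1,\e_2)$. We call this constant $H^{j,h}$. By Green's formula the properties just listed characterise $\tilde V_j$. In particular, $H^{j,h}$ is the number denoted by $H^{j,h}_{\tilde\Omega(\e_2)}$ in \cite{DM}.

\begin{prop}\label{e10}
The matrix $R$ is symmetric on $\cE$. If $\e=(0,\e_2)\in\cE$ and $\e_2\neq0$, then $H^{1,2}=H^{2,1}$, the number $c\equiv H^{1,1}-2H^{1,2}+H^{2,2}$ is not zero, and
\[
\begin{split}
R_{j,h}&=H^{j,h}-H(0,0)-\delta_{j,h}S(\e_2)\,,\\
F_h&=\tilde u(\infty)-u^o(0)+q\,(H^{1,h}-H^{2,h})\,,\\
U^m_h(\xi)&=u^o(0)-\tilde u(\infty)+\bigl(\tilde u-q(\tilde V_1-\tilde V_2)\bigr)(p^h+\e_2\xi)\,.
\end{split}
\]
\end{prop}

\begin{proof}
On $\cE^*$, Green's second identity for $V_1$ and $V_2$ and Proposition \ref{Lam} give $\Lambda_{1,2}=\Lambda_{2,1}$. By continuity, $R$ is symmetric on $\cE$. Now let $\e_1=0\ne\e_2$. The formula for $R$, and with it the equality $H^{1,2}=H^{2,1}$, follows from \eqref{bv} and \eqref{tV}.

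The bounded harmonic function $\tilde V_1-\tilde V_2$ has nonzero fluxes, so it is not constant. Hence the difference $c$ of its two boundary values is not zero. We can therefore find $b,b'\in\RR$ such that $b+b'(H^{1,h}-H^{2,h})=F_h+u^o(0)$ for $h=1,2$. By \eqref{tW} and \eqref{bv}, the bounded harmonic function $b+b'(\tilde V_1-\tilde V_2)+\tilde W\phi$ has the boundary values of $\tilde u$, and so equals $\tilde u$. Comparing values at $\infty$ and fluxes, we get $b=\tilde u(\infty)$ and $b'=q$. The last two formulas follow.
\end{proof}

To pass to the limit in Theorem \ref{main}, only a system of two linear equations remains to be solved.

\begin{prop}\label{asym}
Let $\Omega_M$ be as in Theorem \ref{main} and let $\gamma_0\in[0,\delta_2[$. Set $m_0\equiv\frac12(u_1(\infty)+u_2(\infty))$. If $\gamma_0>0$, set $m_{\gamma_0}\equiv\tilde u(\infty)$, with $\tilde u$ taken at $\e_2=\gamma_0$. Let $\ell\equiv\log|\e_1^2\e_2|$. Then
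\[
u_\e=u^o+\frac{4\pi}{\ell}\bigl(m_{\gamma_0}-u^o(0)\bigr)G(\cdot,0)+o(1/\ell)\qquad\text{in }C^{1,\alpha}(\cl\Omega_M)
\]
as $\e$ tends to $(0,\gamma_0)$ in $\cE^*$.
\end{prop}

\begin{proof}
Let $a\equiv\Lambda^{-1}F$ and $a_\pm\equiv a_1\pm a_2$. The point $(0,\gamma_0)$ lies in $\cE(\cl\Omega_M)$, and near it $V^M_j=G(\cdot,0)+O(\e_1)$ by \eqref{axes}. Since $\Lambda$ is symmetric, Theorem \ref{main} gives
\begin{equation}\label{rem}
u_\e=u^o+a_+G(\cdot,0)+O\bigl(|\e_1|(|\e_2|+|a_+|+|a_-|)\bigr)\,.
\end{equation}
The sum and the difference of the two equations $\Lambda a=F$ are
\[
Aa_++Ba_-=F_1+F_2\,,\qquad Ba_++Ca_-=F_1-F_2\,,
\]
where
\[
A\equiv\frac{\ell}{2\pi}+\frac{R_{1,1}+R_{2,2}}2+R_{1,2}\,,\qquad B\equiv\frac{R_{1,1}-R_{2,2}}2\,,\qquad C\equiv S(\e_2)+\frac{R_{1,1}+R_{2,2}}2-R_{1,2}\,.
\]
If $\gamma_0=0$, then $C/S(\e_2)\to1$. If $\gamma_0>0$, then $C\to c/2\neq0$ by Proposition \ref{e10}. In both cases $1/C=O(1)$ and $\ell/C=O(\log|\e_1|)$. Eliminating $a_-$, we find
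\[
(A-B^2/C)\,a_+=F_1+F_2-\frac BC(F_1-F_2)\,.
\]
The right hand side tends to $2(m_{\gamma_0}-u^o(0))$. For $\gamma_0=0$ this follows from Proposition \ref{e20}, because $B/C\to0$. For $\gamma_0>0$ it follows from Proposition \ref{e10}, which gives
\[
F_1+F_2\to2(m_{\gamma_0}-u^o(0))+q(H^{1,1}-H^{2,2})\,,\qquad F_1-F_2\to qc\,,\qquad\frac BC\to\frac{H^{1,1}-H^{2,2}}c\,.
\]
Since $A-B^2/C=\ell/(2\pi)+O(1)$, we deduce that $\ell a_+\to4\pi(m_{\gamma_0}-u^o(0))$. The second equation then yields $\ell a_-=O(\ell/C)=O(\log|\e_1|)$. As $\e_1\e_2\ell\to0$, the remainder in \eqref{rem} is $o(1/\ell)$.
\end{proof}

We finish by comparing with \cite[Prop.~7.4]{DM}, where $\e=(t,\gamma(t))$, $\gamma(t)\to\gamma_0$, and $\log t/\log(t\gamma(t))\to\lambda_0$ as $t\to0^+$. If $\gamma_0=0$, then $\ell/\log(t\gamma(t))\to1+\lambda_0$, and we obtain statement (i) of that proposition. Thus the existence of $\lambda_0$ is needed only to replace $1/\ell$ by a multiple of $1/\log(t\gamma(t))$. If $\gamma_0>0$, then $\ell/\log t\to2$, and we obtain statement (ii). The coefficient displayed there contains the further summand $(H^{2,1}-H^{1,2})\,q$. By Proposition \ref{e10} this summand is zero, whatever the holes and the data.

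\begin{thebibliography}{99}

\bibitem{BD} V.~Bonnaillie-No\"el and M.~Dambrine, Interactions between moderately close circular inclusions: the Dirichlet--Laplace equation in the plane, {\it Asymptot. Anal.} 84 (2013), 197--227.

\bibitem{BDL} V.~Bonnaillie-No\"el, M.~Dambrine, and C.~Lacave, Interactions between moderately close inclusions for the two-dimensional Dirichlet--Laplacian, {\it Appl. Math. Res. Express} (2016), 1--23. arXiv:1502.07070.

\bibitem{BDTV} V.~Bonnaillie-No\"el, M.~Dambrine, S.~Tordeux, and G.~Vial, Interactions between moderately close inclusions for the Laplace equation, {\it Math. Models Methods Appl. Sci.} 19 (2009), 1853--1882.

\bibitem{Br} H.~Brezis, {\it Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{CDDM} M.~Costabel, M.~Dalla Riva, M.~Dauge, and P.~Musolino, Dirichlet problem on perturbed conical domains via converging generalized power series, arXiv:2408.02387.

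\bibitem{DLM} M.~Dalla Riva, M.~Lanza de Cristoforis, and P.~Musolino, {\it Singularly Perturbed Boundary Value Problems: A Functional Analytic Approach}, Springer, Cham, 2021.

\bibitem{DM} M.~Dalla Riva and P.~Musolino, The Dirichlet problem in a planar domain with two moderately close holes, {\it J. Differential Equations} 263 (2017), 2567--2605. Statements are numbered as in arXiv:1705.02142.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{La} M.~Lanza de Cristoforis, Asymptotic behavior of the solutions of the Dirichlet problem for the Laplace operator in a domain with a small hole. A functional analytic approach, {\it Analysis (Munich)} 28 (2008), 63--93.

\bibitem{MM} V.~Maz'ya and A.~Movchan, Asymptotic treatment of perforated domains without homogenization, {\it Math. Nachr.} 283 (2010), 104--125.

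\bibitem{Mi} S.~G.~Mikhlin, {\it Integral Equations and Their Applications to Certain Problems in Mechanics, Mathematical Physics and Technology}, Pergamon Press, 1957.

\bibitem{Mit} V.~V.~Mityushev, A functional equation for harmonic functions in a multiply connected domain (Russian), {\it Differ. Uravn.} 26 (1990), 2176--2178.

\bibitem{MR} V.~V.~Mityushev and S.~V.~Rogosin, {\it Constructive Methods for Linear and Nonlinear Boundary Value Problems for Analytic Functions}, Chapman \& Hall/CRC, Boca Raton, 2000.

\bibitem{Mu} N.~I.~Muskhelishvili, {\it Singular Integral Equations}, Noordhoff, Groningen, 1953.

\end{thebibliography}

\end{document}
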